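\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compact convex values]{Lipschitz retraction constants for compact convex sets in separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

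\maketitle

\begin{abstract}
The bounded closed convex subsets of a Banach space, with the Hausdorff metric, form an absolute $2e$-Lipschitz retract. Kovalev asked whether the same holds for the compact convex subsets in the separable case. We answer this in the negative: the constant exceeds $6$ for a suitable renorming of $\ell_2$.

The same construction shows that in $\ell_2$ itself the constant for compact sets is strictly larger than the constant $\sqrt{8e}$ for bounded sets. In the opposite direction, we lower the general upper bound from $13.46\ldots$ to $9.7$.
\end{abstract}

\section{Introduction}

A Lipschitz map with values in a Banach space need not have a Lipschitz extension to a larger domain. It always has one if convex sets are admitted as values. Isbell \cite{Isb61} found the underlying construction in the uniform category. Lindenstrauss \cite{Lin64} deduced from it that the space $\cH(X)$ of bounded closed convex subsets of a Banach space $X$ is an absolute Lipschitz retract, with constant at most $12$. Przes\l awski and Yost \cite{PY95} reduced the constant to $8$. Recently Kovalev \cite{Kov26} found the optimal bound, which is $2e=5.436\ldots$ in general and $\sqrt{8e}=4.663\ldots$ for Hilbert spaces.

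Less is known about the space $\cK(X)$ of compact convex sets. Every extension problem with a finite domain can be solved in $\cK(X)$ with constant $2e$, because Isbell's construction then preserves compactness. For infinite domains it does not. Kovalev proved that $\cK(X)$ may fail to be an absolute Lipschitz retract when $X$ is nonseparable. In the separable case he obtained the constant $4(e+\sqrt e-1)=13.46\ldots$, and he asked whether it can be replaced by $2e$ and, if not, what the optimal bound is \cite[Section 1, question (c)]{Kov26}. He also asked for the constant of $\cK(\ell_2)$ \cite[question (d)]{Kov26}. As far as we know, the only lower bounds available were the two values valid for bounded sets.

Our main result is that $2e$ does not suffice. There is a space $X$ isomorphic to $\ell_2$ for which the constant of $\cK(X)$ is greater than $6$, and this is witnessed by a countable domain. We also prove that the constant of $\cK(\ell_2)$ is strictly greater than $\sqrt{8e}$. Finally, we show that $9.7$ is an upper bound for all separable spaces. Thus the optimal bound lies strictly between $6$ and $9.7$. We determine neither its exact value nor the exact constant of $\cK(\ell_2)$.

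We now fix the terminology. All Banach spaces are real. For a nonempty closed convex subset $C$ of a Banach space, $\cH(C)$ and $\cK(C)$ denote the families of its nonempty bounded closed convex subsets and of its nonempty compact convex subsets. Both carry the Hausdorff metric $d_H$.

\begin{definition}
The absolute Lipschitz retract constant of a metric space $Y$ is the infimum of all $L$ such that every $1$-Lipschitz map from a nonempty subset of any metric space $M$ into $Y$ has an $L$-Lipschitz extension $M\to Y$. For $Y=\cH(C)$ and $Y=\cK(C)$ we denote it by $\Lambda_\cH(C)$ and $\Lambda_\cK(C)$.
\end{definition}

The following result is needed only for comparison.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Kov26}}]\label{kovalev}
We have $\Lambda_\cH(C)\le 2e$ for every $C$, and $\Lambda_\cH(\ell_2)=\sqrt{8e}$.
\end{theorem}

There are two further sections, which are independent of each other. Section \ref{trees} contains the lower bounds, Theorems \ref{banach} and \ref{hilbert}. We take the extremal examples of \cite[Section 5]{Kov26}, which live on a finite tree, and multiply them by a second tree with infinite branching. The passage from an extension to a selection along a tree, and the functionals on the finite tree, are Kovalev's. He in turn builds on the tree method of Fefferman and Shvartsman \cite{FS18}. What we add is the second tree and a metric on the product that makes it short at large heights of the first one. By compactness, the extension must nearly vanish on certain coordinates there. These coordinates have to be restored on the way to the leaves, and this raises the Lipschitz constant.

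Section \ref{paths} contains the upper bound, Theorem \ref{upper} and Corollary \ref{final}. We enumerate a dense subset of $\cK(C)$ and assign to a ball the first term that it contains. This rule is familiar from random partitions \cite{CKR05,LN05}. The ball is renewed at random moments along a path, by a variant of the randomized doubling technique for online problems (see e.g.\ \cite{KRT96}). We use two independent clocks, one to secure compactness and the other to secure accuracy.

General information on Lipschitz retracts and hyperspaces can be found in \cite[Chapter 1]{BL00}.

\section{Products of two trees}\label{trees}

Fix integers $m,\nu\ge2$ and $n\ge1$, and put $I=\{1,\dots,\nu\}^m$ and $Z=\N^n$. For $i\in I$ and $z\in Z$ we write
$$i|t=(i_{t+1},\dots,i_m)\quad(0\le t\le m),\qquad z|s=(z_{s+1},\dots,z_n)\quad(0\le s\le n).$$
The words $i|t$ form a finite tree $T$, in which $i|t$ has height $t$ and is adjacent to $i|(t+1)$ if $t<m$. Its leaves are the elements of $I$, and its root is the empty word $\emptyset$. In the same way, the words $z|s$ form a countable tree $W$. Two leaves meet at the height
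$$p(i,i')=\min\{t: i|t=i'|t\},\qquad q(z,z')=\min\{s:z|s=z'|s\}.$$

\begin{definition}
A function $N:\{0,\dots,m\}\times\{0,\dots,n\}\to[0,\infty)$ is admissible if $N(t,0)=t$, $N$ is strictly increasing in the second variable, and
$$0\le N(t+1,s)-N(t,s)\le1\qquad(0\le t<m,\ 0\le s\le n).$$
\end{definition}

Given such an $N$, we make $M=T\times W$ into a weighted graph with two kinds of edges.
\begin{itemize}
\item For each leaf $z\in Z$, a $T$-edge of length $1$ joins $(i|t,z)$ and $(i|(t+1),z)$.
\item A $W$-edge of length $N(t,s+1)-N(t,s)$ joins $(i|t,z|s)$ and $(i|t,z|(s+1))$.
\end{itemize}
The graph is connected, and its edge lengths take finitely many positive values. Let $d$ be its shortest path metric.

\begin{lemma}\label{metric}
For all $i,i'\in I$ and $z,z'\in Z$,
$$d\big((i,z),(i',z')\big)\ge 2N\big(p(i,i'),q(z,z')\big).$$
\end{lemma}

\begin{proof}
Write $p,q$ for the two heights and take a path joining the two points. It has at least $2p$ $T$-edges, which settles the case $q=0$. If $q\ge1$, the path visits a vertex $(v,u)$ where $u$ has height $q$. Let $t$ be the height of $v$. The maximal run of $W$-edges through this vertex begins and ends in $\{v\}\times Z$, so its length is at least $2(N(t,q)-t)$. The projection of the path to $T$ joins two leaves and reaches the heights $p$ and $t$. Hence the total length is at least
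$$2\big(\max(p,t)+N(t,q)-t\big).$$
This is at least $2N(p,q)$, both for $t\ge p$ and for $t\le p$, because $N(\cdot,q)$ is nondecreasing and $1$-Lipschitz.
\end{proof}

In the rest of this section we fix an orthonormal system in $\ell_2$ made of vectors $e_{r,l}$, where $1\le r\le m$ and $1\le l\le\nu$, and vectors $e_{z|k}$, one for each vertex of $W$ of height $k<n$. The next statement is the only place where we use compactness.

\begin{prop}\label{selection}
Let $X$ be $\ell_2$ with an equivalent norm $\|\cdot\|$, let $N$ be admissible, and let $f:I\times Z\to\cK(X)$ satisfy
\begin{equation}\label{data}
d_H\big(f(i,z),f(i',z')\big)\le2N\big(p(i,i'),q(z,z')\big).
\end{equation}
Let $L>\Lambda_\cK(X)$ and $\eta>0$. Then there is $z\in Z$ with the following property. For every $x_0\in\bigcup_{i\in I}f(i,z)$ there are points $g(v,s)\in X$, where $v\in T$ and $0\le s\le n$, such that
\begin{enumerate}
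\item $g(i,0)\in f(i,z)$ for $i\in I$, and $\|g(\emptyset,0)-x_0\|\le Lm$;
\item the vectors $\Delta_t(i)=g(i|(t-1),0)-g(i|t,0)$, $1\le t\le m$, have norm at most $L$;
\item $\|g(i|t,s+1)-g(i|t,s)\|\le L\big(N(t,s+1)-N(t,s)\big)$ for $0\le s<n$;
\item $|\ip{e_{z|k}}{g(v,k+1)}|\le\eta$ for $v\in T$ and $0\le k<n$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{metric}, $f$ has an $L$-Lipschitz extension $F:M\to\cK(X)$. We choose the digits $z_n,\dots,z_1$ in this order. Suppose that $u=z|(k+1)$ is known. Since $T$ is finite, $\bigcup_{v\in T}F(v,u)$ is compact. The orthonormal sequence $(e_{(l,u)})_{l\in\N}$, seen as a sequence of functionals, tends to zero uniformly on this set. We take $z_{k+1}$ so large that $|\ip{e_{z|k}}{\cdot}|\le\eta$ there.

Now we select $g(v,s)\in F(v,z|s)$. As $d((i,z),(\emptyset,z))\le m$ for all $i$, there is $g(\emptyset,0)\in F(\emptyset,z)$ within distance $Lm$ of $x_0$. Descending in $T$, let $g(i|(t-1),0)$ be a point of $F(i|(t-1),z)$ nearest to $g(i|t,0)$. Finally, let $g(v,s+1)$ be a point of $F(v,z|(s+1))$ nearest to $g(v,s)$. All four properties follow.
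\end{proof}

Below, $\E$ is the average over $i\in I$. Observe that $\Delta_t(i)$ depends only on the digits $i_t,\dots,i_m$, and that $\sum_{t=1}^j\Delta_t(i)=g(i,0)-g(i|j,0)$.

We first apply the proposition with
$$\nu=m,\qquad n=2m,\qquad N(t,s)=\max\Big(t+\frac s3,\,s\Big).$$
The values of $f$ will be the single points
$$x(i,z)=\sum_{r=1}^me_{r,i_r}+\sum_{k=0}^{n-1}e_{z|k}.$$
For $1\le t\le m$ and $0\le s<S\le n$ put
$$\varphi_{i,t}=\sum_{r=t}^m\frac1r\Big(e_{r,i_r}-\frac1m\sum_{l=1}^me_{r,l}\Big),\qquad\lambda_t=\frac1{2et}+\frac1{2t^2},$$
$$\psi_{z,s,S}=\sum_{k=s}^{S-1}e_{z|k},\qquad\Psi_{z,t}=\frac1{3e}\sum_{j=t}^m\frac{\psi_{z,0,2j}}{j(j+1)}.$$
Let $X_m$ be $\ell_2$ with the norm
\begin{equation}\label{norm}
\|y\|=\max\bigg\{\frac{\|y\|_2}{\sqrt{2m}},\ \sup_{z,s,S}\frac{2S}{S-s}|\ip{\psi_{z,s,S}}{y}|,\ \sup_{i,z,t}\frac{|\ip{\varphi_{i,t}+\Psi_{z,t}}{y}|}{\lambda_t}\bigg\}.
\end{equation}
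For fixed $m$ the functionals involved form a bounded subset of $\ell_2$, so this norm is equivalent to $\|\cdot\|_2$.

\begin{lemma}\label{lipdata}
The map $f:I\times Z\to\cK(X_m)$ given by $f(i,z)=\{x(i,z)\}$ satisfies \eqref{data}.
\end{lemma}

\begin{proof}
Let $y=x(i',z')-x(i'',z'')\ne0$, $p=p(i',i'')$ and $q=q(z',z'')$. We bound the three terms in \eqref{norm} by $2N(p,q)$. For the first one it is enough that $\|y\|_2^2\le6m$ and $N(p,q)\ge1$.

We have $|\ip{e_{z|k}}y|\le1$, and this number is zero if $k\ge q$. Therefore
$$|\ip{\psi_{z,s,S}}y|\le\big(\min(q,S)-s\big)^+\le\frac{S-s}{S}\,q\le\frac{S-s}{2S}\,2N(p,q).$$
This bounds the second term, and it also gives $|\ip{\Psi_{z,t}}y|\le q/(3et)\le\frac23q\lambda_t$.

Similarly $|\ip{e_{r,l}}y|\le1$, this number is zero if $r>p$, and $\sum_l\ip{e_{r,l}}y=0$. Thus $\ip{\varphi_{i,t}}y=0$ if $p<t$, while for $p\ge t$,
$$|\ip{\varphi_{i,t}}y|\le\sum_{r=t}^p\frac1r\le\frac1t+\log\frac pt\le\frac p{t^2}+\frac p{et}=2p\lambda_t.$$
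So the third term is at most $2(p+q/3)\le2N(p,q)$.
\end{proof}

\begin{theorem}\label{banach}
There is a Banach space $X$ isomorphic to $\ell_2$ such that $\Lambda_\cK(X)>6$. In particular, $\Lambda_\cK(X)>2e$.
\end{theorem}

\begin{proof}
Put $L=6.01$ and assume that $\Lambda_\cK(X_m)<L$ for every $m$. Apply Proposition \ref{selection} with $\eta=1/(2m)$ and any $x_0$. All terms $O(1)$ below are bounded by absolute constants.

Let $v\in T$ have height $j\ge1$. By property (4),
$$\ip{e_{z|k}}{g(v,0)}\le\eta+\sum_{s=0}^k\ip{e_{z|k}}{g(v,s)-g(v,s+1)}.$$
We add these inequalities for $0\le k<2j$, and then use \eqref{norm} and property (3):
$$\begin{aligned}
\ip{\psi_{z,0,2j}}{g(v,0)}&\le1+\sum_{s=0}^{2j-1}\ip{\psi_{z,s,2j}}{g(v,s)-g(v,s+1)}\\
&\le1+L\sum_{s=0}^{2j-1}\frac{2j-s}{4j}\big(N(j,s+1)-N(j,s)\big)\\
&=1+\frac L{4j}\sum_{k=1}^{2j}\max\Big(\frac k3,\,k-j\Big).
\end{aligned}$$
On $[0,2j]$ the function $\max(x/3,x-j)$ increases from $0$ to $j$ and has integral $3j^2/4$. The last sum is thus at most $3j^2/4+j$, and
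$$\ip{\psi_{z,0,2j}}{g(v,0)}\le\frac{3L}{16}j+3.$$
At a leaf, on the other hand, $g(i,0)=x(i,z)$ and $\ip{\psi_{z,0,2j}}{g(i,0)}=2j$. Hence, for every $i\in I$,
\begin{equation}\label{second}
\begin{aligned}
\sum_{t=1}^m\ip{\Psi_{z,t}}{\Delta_t(i)}&=\frac1{3e}\sum_{j=1}^m\frac{\ip{\psi_{z,0,2j}}{g(i,0)-g(i|j,0)}}{j(j+1)}\\
&\ge\frac1{3e}\Big(2-\frac{3L}{16}\Big)\log m-O(1).
\end{aligned}
\end{equation}

The average of $\varphi_{i,1}$ over the digits $i_1,\dots,i_{t-1}$ is $\varphi_{i,t}$, and $\E\varphi_{i,1}=0$. Consequently,
\begin{equation}\label{first}
\E\sum_{t=1}^m\ip{\varphi_{i,t}}{\Delta_t(i)}=\E\ip{\varphi_{i,1}}{x(i,z)-g(\emptyset,0)}=\Big(1-\frac1m\Big)\sum_{r=1}^m\frac1r.
\end{equation}
By \eqref{norm} and property (2), $\ip{\varphi_{i,t}+\Psi_{z,t}}{\Delta_t(i)}\le L\lambda_t$. Adding \eqref{first} to the average of \eqref{second}, we obtain
$$\bigg(1+\frac1{3e}\Big(2-\frac{3L}{16}\Big)\bigg)\log m\le\frac L{2e}\log m+O(1).$$
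Letting $m\to\infty$ gives $L\ge(48e+32)/27=6.017\ldots$, a contradiction.
\end{proof}

For the Euclidean norm we need the polytopes of \cite[Section 5.2]{Kov26}. Let $\kappa=\sqrt{8e}$. Put $u_r=(r-1)^{-2}$ for $2\le r\le m$, $u_{m+1}=0$, and $w_r=\sqrt{u_r-u_{r+1}}$. Let $Q$ be the set of all $x=\sum_{r=2}^m\sum_{l=1}^\nu x_{r,l}e_{r,l}$ with $0\le w_rx_{r,l}\le\kappa\log m$. For $i\in I$, let $Q_i$ consist of those $x\in Q$ for which
\begin{equation}\label{constraints}
\sum_{r=k}^mw_rx_{r,i_r}\ge\kappa\log\frac m{k-1}\qquad(2\le k\le m).
\end{equation}
We reproduce Kovalev's short proof of their main property.

\begin{lemma}[{\cite[Lemma 5.1]{Kov26}}]\label{polytopes}
The sets $Q_i$ are nonempty, $\dist(0,Q_i)\le2m$, and $d_H(Q_i,Q_{i'})\le2p(i,i')$ in the norm of $\ell_2$.
\end{lemma}

\begin{proof}
It suffices to show that if $1\le s\le m$ and $x\in Q$ satisfies \eqref{constraints} for all $k>s$, then some point of $Q_i$ is within distance $2s$ of $x$. Let
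$$P(u)=\frac\kappa2\int_0^u\min\Big(\frac{s^2}e,\frac1\tau\Big)\,d\tau.$$
Then $P(u)\ge\frac\kappa2\log(s^2u)$ for $u>0$, and $\int_0^\infty(P')^2=4s^2$. Increase each $x_{r,i_r}$ by $(P(u_r)-P(u_{r+1}))/w_r$. By the Cauchy--Schwarz inequality this moves $x$ by at most $2s$. For $k\le s$, the left side of \eqref{constraints} was at least $\kappa\log(m/s)$, and it has grown by $P(u_k)\ge\kappa\log(s/(k-1))$. So all the inequalities \eqref{constraints} now hold. Finally, truncate each coordinate at its upper bound in $Q$. This does not increase the distance to $x$. It preserves \eqref{constraints}, since a truncated coordinate contributes $\kappa\log m$ by itself.
\end{proof}

\begin{theorem}\label{hilbert}
$\Lambda_\cK(\ell_2)\ge\sqrt{8e}+10^{-4}$. In particular, $\Lambda_\cK(\ell_2)>\Lambda_\cH(\ell_2)$.
\end{theorem}

\begin{proof}
We may assume that $\Lambda_\cK(\ell_2)<5$, and we take any $L$ with $\Lambda_\cK(\ell_2)<L\le5$. Let $m=2^n$ and $\nu=m^2$. Put $\sigma_0=0$ and $\sigma_s=2^s/10$ for $s\ge1$, and define
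$$N(t,s)=\sqrt{t^2+\sigma_s^2},\qquad y(z)=\sum_{j=1}^n\sigma_je_{z|(j-1)},\qquad f(i,z)=Q_i+y(z).$$
If $q=q(z,z')$, then $\|y(z)-y(z')\|_2^2=2\sum_{j\le q}\sigma_j^2\le4\sigma_q^2$. Since $y(z)$ is orthogonal to $Q$, Lemma \ref{polytopes} yields \eqref{data}. Apply Proposition \ref{selection} with $\eta=1/20$ and with a point $x_0$ satisfying $\|x_0-y(z)\|_2\le2m$.

In this proof we let $\varphi_i=\sum_{r=2}^mw_re_{r,i_r}$. For $1\le t\le m+1$ we let $\varphi_{i,t}$ be its average over $i_1,\dots,i_{t-1}$. Then $\|\varphi_{i,1}\|_2=1$, and $\|\varphi_{i,t}\|_2^2\le u_t+m^{-2}$ for $t\ge2$. In particular $\E\varphi_i$ has norm at most $1/m$. As it is orthogonal to $y(z)$, we get $\ip{\E\varphi_i}{g(\emptyset,0)}\le L+2$. By \eqref{constraints} with $k=2$,
\begin{equation}\label{hfirst}
\E\sum_{t=1}^m\ip{\varphi_{i,t}}{\Delta_t(i)}=\E\ip{\varphi_i}{g(i,0)-g(\emptyset,0)}\ge\kappa\log m-7.
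\end{equation}

For $1\le j\le n$ we have $N(2^j,j)-2^j\le2^j/200$. Properties (3) and (4) therefore give
$$\ip{e_{z|(j-1)}}{g(i|2^j,0)}\le\frac1{20}+\frac{2^j}{40}\le\frac{2^j}{20},$$
whereas $\ip{e_{z|(j-1)}}{g(i,0)}=2^j/10$. It follows that the vectors
$$\Psi_t=\frac1{200}\sum_{1\le j\le n,\ 2^j\ge t}2^{-j}e_{z|(j-1)}$$
satisfy
\begin{equation}\label{hsecond}
\sum_{t=1}^m\ip{\Psi_t}{\Delta_t(i)}\ge\frac n{4000}\ge\frac{\log m}{4000}.
\end{equation}
Moreover, $\Psi_t$ is orthogonal to $\varphi_{i,t}$ and $\|\Psi_t\|_2^2\le1/(30000\,t^2)$. Hence
$$\|\varphi_{i,t}+\Psi_t\|_2\le\Big(1+\frac1{40000}\Big)\frac1{t-1}+\frac1m\qquad(t\ge2),$$
and for $t=1$ this norm is at most $2$. We add \eqref{hfirst} to the average of \eqref{hsecond}, use property (2), divide by $\log m$ and let $n\to\infty$. The result is
$$L\ge\frac{40000\kappa+10}{40001}=\kappa+\frac{10-\kappa}{40001}>\kappa+10^{-4}.$$
The last assertion follows from Theorem \ref{kovalev}.
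\end{proof}

\begin{remark}
In both constructions the domain $M$ is countable and the values of $f$ lie in one bounded set. After a homothety, the same lower bounds therefore hold for $\Lambda_\cK(C)$ whenever $C$ is a closed convex set with nonempty interior in the respective space.
\end{remark}

\section{Separable hyperspaces}\label{paths}

Support functions turn $\cK(C)$ into a convex set of bounded functions, and it is convenient to work in that setting. Throughout this section, $Y$ is a nonempty separable closed convex subset of some $\ell_\infty(\Gamma)$ that contains the pointwise maximum of any two of its elements. We fix a dense sequence $(y_n)$ in $Y$, write $\delta(x)=\dist(x,Y)$, and set
$$\alpha=0.6,\qquad\beta=0.9.$$

\begin{definition}
For $x\in\ell_\infty(\Gamma)$ and $c>0$, let $\pi(x,c)$ be the first term of $(y_n)$ in the open ball $O(x,c)$ with centre $x$ and radius $\delta(x)+2c$.

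A path ending at $x$ is a $1$-Lipschitz map $\gamma:(-\infty,\tau]\to\ell_\infty(\Gamma)\setminus Y$ that is constant on some half-line and satisfies $\gamma(\tau)=x$.
\end{definition}

Fix a path $\gamma$ and abbreviate $\delta(t)=\delta(\gamma(t))$. The functions
$$U(t)=\frac{t+\delta(t)}2,\qquad V(t)=\frac{t-\delta(t)}2$$
are Lipschitz and nondecreasing. Our two clocks are primitives $A$ of $U'/\delta$ and $B$ of $V'/\delta$. They are locally Lipschitz and nondecreasing, and they tend to $-\infty$ at $-\infty$. Also, $A-B-\log\delta$ is constant.

Let $\omega_1\in[0,\alpha)$ and $\omega_2\in[0,\beta)$ be independent and uniformly distributed. From now on, $\E$ is the expectation with respect to them. We call $t$ an $A$-switch if $A(t)\in\omega_1+\alpha\Z$, and a $B$-switch if $B(t)\in\omega_2+\beta\Z$. A monotone function takes only countably many values more than once. So, almost surely, each of these levels is attained at most once, no time is a switch of both kinds, and the set of switches is locally finite and unbounded below.

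Let $R(t)\in(0,\alpha]$ be defined by $A(t)+R(t)\in\omega_1+\alpha\Z$, and put
$$c(t)=\big(e^{R(t)}-1\big)\delta(t).$$
We define a random point of $Y$ by
$$\xi(t)=\pi\big(\gamma(s),c(s)\big),\qquad\text{where $s$ is the last switch in }(-\infty,t].$$
The law of $\xi(t)$ depends only on the restriction of $\gamma$ to $(-\infty,t]$, and not on the choice of the primitives.

When $t$ is fixed and $r\le t$, we write $a(r)=A(t)-A(r)$ and $b(r)=B(t)-B(r)$. Thus
\begin{equation}\label{delta}
\delta(r)=\delta(t)e^{b(r)-a(r)}.
\end{equation}

\begin{lemma}\label{between}
Let $s\le t$, where $s$ is a switch and $(s,t)$ contains no switch. Then
\begin{equation}\label{distance}
\|\xi(s)-\gamma(t)\|+\delta(t)\le2\delta(t)\bigg(e^{R(s)-a(s)+b(s)}+\int_s^te^{b-a}\,dA\bigg).
\end{equation}
If $s$ is the last switch in $(-\infty,t]$, then moreover
\begin{equation}\label{nested}
\|\xi(t)-\gamma(t)\|\le14\delta(t)\qquad\text{and}\qquad O\big(\gamma(t),c(t)\big)\subset O\big(\gamma(s),c(s)\big).
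\end{equation}
\end{lemma}

\begin{proof}
Put $D=U(t)-U(s)$, so that $t-s+\delta(t)=\delta(s)+2D$. The left side of \eqref{distance} is at most
$$\delta(s)+2c(s)+t-s+\delta(t)=2e^{R(s)}\delta(s)+2D.$$
As $D=\int_s^t\delta\,dA$, inequality \eqref{distance} follows from \eqref{delta}.

If $s$ is the last switch in $(-\infty,t]$, then $R(s)=R(t)+a(s)$ and $b(s)\le\beta$. The right side of \eqref{distance} is then at most $2(e^{\alpha+\beta}+e^\beta)\delta(t)<14\delta(t)$. Further, $\delta(r)\le\delta(s)e^{A(r)-A(s)}$ for $r\in[s,t]$, whence $D\le\delta(s)(e^{a(s)}-1)$. Therefore
$$c(s)-D\ge\delta(s)e^{a(s)}\big(e^{R(t)}-1\big)=e^{b(s)}c(t)\ge c(t).$$
This means that $t-s+\delta(t)+2c(t)\le\delta(s)+2c(s)$, which gives the inclusion.
\end{proof}

The variable $\xi(t)$ is bounded and has countably many values. Hence it has a Bochner integral
$$G_\gamma(t)=\E\,\xi(t),$$
and this integral belongs to $Y$. For $x\notin Y$, let $\mathcal G(x)$ be the set of the final values $G_\gamma(\tau)$ over all paths $\gamma$ ending at $x$. It is nonempty because constant paths are allowed.

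\begin{lemma}\label{compact}
The set $\mathcal G(x)$ is relatively compact, and its elements are within distance $14\delta(x)$ of $x$.
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{nested}. Let $0<\eta<\alpha$, and let $k$ be the first index with $y_k\in O(x,(e^\eta-1)\delta(x))$. Let $S$ consist of those $y_1,\dots,y_k$ that are within distance $14\delta(x)$ of $x$. This set is finite, contains $y_k$, and depends only on $x$ and $\eta$.

Take any path ending at $x$ at time $\tau$. With probability $1-\eta/\alpha$ we have $R(\tau)\ge\eta$, and then $\xi(\tau)\in S$ by \eqref{nested}. Replacing $\xi(\tau)$ by $y_k$ on the complementary event, we see that $G_\gamma(\tau)$ is within distance $28\delta(x)\eta/\alpha$ of the convex hull of $S$. As $\eta$ is arbitrary, $\mathcal G(x)$ is totally bounded.
\end{proof}

\begin{lemma}\label{speed}
For every path $\gamma$, the map $G_\gamma$ is $9.68$-Lipschitz.
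\end{lemma}

\begin{proof}
Let $t$ be a switch and $s$ the preceding one. Since $\|\xi(t)-\gamma(t)\|\le\delta(t)+2c(t)$, inequality \eqref{distance} shows that the jump of $\xi$ at $t$ has norm at most $2\delta(t)J(t)$, where
$$J(t)=e^{R(s)-a(s)+b(s)}+\int_s^te^{b-a}\,dA+e^{R(t)}-1.$$
Fix $t_1<t_2$. We bound the expected sum of the jumps in $(t_1,t_2]$, treating the two kinds of switches separately.

\textit{The $A$-switches.} Fix $\omega_1$ and an $A$-switch $t$. Then $R(t)=\alpha$ and $a(s)=R(s)\le\alpha$. The residue $b^*$ of $B(t)-\omega_2$ modulo $\beta$ is uniformly distributed, and $b\le b^*$ on $[s,t]$. So a given $r\le t$ belongs to $[s,t]$ with probability at most $(1-b(r)/\beta)^+$, and it can do so only if $a(r)\le\alpha$. Since $\beta\le1$, we have $e^b(1-b/\beta)^+\le1$ for all $b\ge0$. Hence
$$\E_{\omega_2}J(t)\le\frac{e^\beta-1}\beta+\big(1-e^{-\alpha}\big)+e^\alpha-1=2.895\ldots<4.84\,\alpha.$$
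Now we integrate over $\omega_1$. The substitution $\lambda=A(t)$ gives
$$\E_{\omega_1}\sum_{\substack{t\in(t_1,t_2]\\ t\text{ an $A$-switch}}}\delta(t)=\frac1\alpha\int_{t_1}^{t_2}\delta\,dA=\frac{U(t_2)-U(t_1)}\alpha.$$
Thus the $A$-switches contribute at most $9.68\,(U(t_2)-U(t_1))$.

\textit{The $B$-switches.} Fix $\omega_2$ and a $B$-switch $t$. Now $R(t)$ is uniformly distributed, $R(s)-a(s)=R(t)$, $a(s)\le\alpha-R(t)$ and $b(s)\le\beta$. Therefore
$$J(t)\le e^\beta\big(e^{R(t)}+1-e^{R(t)-\alpha}\big)+e^{R(t)}-1,$$
and
$$\E_{\omega_1}J(t)\le e^\beta\Big(1+\frac{e^\alpha+e^{-\alpha}-2}\alpha\Big)+\frac{e^\alpha-1}\alpha-1=4.350\ldots<4.84\,\beta.$$
Integrating over $\omega_2$ as above, we find that the $B$-switches contribute at most $9.68\,(V(t_2)-V(t_1))$.

Since $U(t)+V(t)=t$, we conclude that $\E\|\xi(t_2)-\xi(t_1)\|\le9.68\,(t_2-t_1)$.
\end{proof}

It remains to remove the dependence on the path, which we do by taking a supremum.

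\begin{theorem}\label{upper}
Let $Y$ be a nonempty separable closed convex subset of $\ell_\infty(\Gamma)$ that is closed under finite pointwise maxima. Then there is a $9.68$-Lipschitz retraction from $\ell_\infty(\Gamma)$ onto $Y$.
\end{theorem}

\begin{proof}
Let $\rho(x)=x$ for $x\in Y$, and let $\rho(x)$ be the pointwise supremum of $\mathcal G(x)$ otherwise. By Lemma \ref{compact}, this supremum is a uniform limit of maxima of finite subsets of $\mathcal G(x)$, so it lies in $Y$. The same lemma gives $\|\rho(x)-x\|\le14\delta(x)$. Hence $\rho$ is continuous at each point of $Y$.

Suppose that a segment $[x,x']$ misses $Y$. Every path ending at $x$ can be continued along this segment at unit speed. By Lemma \ref{speed}, each element of $\mathcal G(x)$ is then within distance $9.68\|x-x'\|$ of an element of $\mathcal G(x')$, and conversely. It follows that
\begin{equation}\label{lip}
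\|\rho(x)-\rho(x')\|\le9.68\|x-x'\|.
\end{equation}
By continuity, \eqref{lip} also holds if the segment meets $Y$ only at an endpoint. It is trivial for segments contained in $Y$. Since $Y$ is closed and convex, any segment splits into at most three segments of these kinds. So \eqref{lip} holds for all $x$ and $x'$.
\end{proof}

\begin{corollary}\label{final}
Let $\Lambda$ be the supremum of $\Lambda_\cK(C)$ over all nonempty separable closed convex subsets $C$ of Banach spaces. Then
$$2e<6<\Lambda<9.7.$$
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{banach}. For the upper bound, let $C\subset X$, and assign to $K\in\cK(C)$ its support function $x^*\mapsto\max_Kx^*$ on the unit ball $\Gamma$ of $X^*$. This is an isometry of $\cK(C)$ onto a subset $Y$ of $\ell_\infty(\Gamma)$. The set $Y$ is closed because $\cK(C)$ is complete. It is separable because the polytopes with vertices in a countable dense subset of $C$ are dense in $\cK(C)$. Convex combinations and maxima of support functions correspond to Minkowski combinations and to convex hulls of unions, so Theorem \ref{upper} applies.

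A $1$-Lipschitz map into $Y$ extends, coordinate by coordinate, to a $1$-Lipschitz map into $\ell_\infty(\Gamma)$. Composing this extension with the retraction, we get $\Lambda_\cK(C)\le9.68$.
\end{proof}

\end{document}
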